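\documentclass[preprint,11pt]{elsarticle}

\usepackage{amsmath,amsthm,amssymb}
\newcommand{\SCN}{\mathrm{SCN}}
\newcommand{\SUN}{\mathrm{SUN}}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cons}[thm]{Construction}

\begin{document}

\begin{frontmatter}

\title{Suitable sets of permutations: a short proof of the logarithmic bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Suitable cores encode sets of permutations in which every symbol comes before any $t-1$ others at least once. Let $\SCN(t,N)$ be the largest number of symbols in such a core with $N$ rows. Extending a theorem of Chan and Jedwab, Zhang proved that $\SCN(t,\lfloor\frac{t+1}{2}\rfloor\lceil\frac{t+1}{2}\rceil+l)=s+2$ when $s=\lfloor\frac t2\rfloor$ is large and $0\le l\le\frac16\log_3 s$. We give a short, self-contained proof, in which a single greedy selection handles both parities of $t$. It extends the range to $l\le\log_3 s-4$ for odd $t$ and to $l\le\log_2 s-7$ for even $t$. We also give a brief derivation of Zhang's existence results, which show that the logarithmic order is best possible.
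\end{abstract}

\begin{keyword}
Suitable arrays \sep Suitable cores \sep Erd\H{o}s--Szekeres argument
\end{keyword}

\end{frontmatter}

\section{Introduction}\label{sec:intro}

Consider an $N\times v$ array whose rows are permutations of $[v]=\{1,\ldots,v\}$. It is an {\it $(N,v,t)$-suitable array} if, whenever we choose a symbol $\sigma$ and $t-1$ other symbols, some row has $\sigma$ to the left of all of them. For instance, the rows $1423$, $2413$, $3412$ form a $(3,4,3)$-suitable array. Throughout, $N\ge t\ge3$.

These arrays go back to Dushnik \cite{dushnik}, who found the least possible $N$ when $t$ is at least about $2\sqrt v$. Spencer \cite{spencer} showed that for fixed $t$ the least $N$ has order $\log\log v$. Colbourn \cite{colbourn} fixed $t$ and $N$ instead, and studied the largest possible $v$, denoted $\SUN(t,N)$. The difference
\[\SCN(t,N)=\SUN(t,N)-N\]
is the largest number of symbols in a {\it suitable core}, a notion recalled in Section~\ref{sec:cores}.

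Colbourn determined $\SCN(t,N)$ for $N<\lfloor\frac{t+1}{2}\rfloor\lceil\frac{t+1}{2}\rceil$, and constructed cores with $\lfloor\frac t2\rfloor+2$ symbols at the next value of $N$. Chan and Jedwab \cite{chan} proved that, for large $t$, a bounded number of additional rows does not make room for another symbol. Zhang's main theorem allows logarithmically many additional rows.

\begin{thm}[{\cite[Theorem 4]{zhang}}]\label{known}
Let $l=l(s)$ be an integer with $0\le l\le\frac{\ln s}{6\ln3}$. If $s$ is sufficiently large, then
\[\SCN(2s+1,(s+1)^2+l)=\SCN(2s,s(s+1)+l)=s+2.\]
\end{thm}

Our aim is a simpler proof. It gives the following stronger statement.

\begin{thm}\label{main}
Let $l\ge0$ be an integer.
\begin{enumerate}[(i)]
\item If $s\ge3^{l+4}$, then $\SCN(2s+1,(s+1)^2+l)=s+2$.
\item If $s\ge2^{l+7}$, then $\SCN(2s,s(s+1)+l)=s+2$.
\end{enumerate}
\end{thm}

Under the hypothesis of Theorem~\ref{known}, both $3^{l+4}$ and $2^{l+7}$ are at most $128s^{1/6}$. So Theorem~\ref{known} follows, for every $s\ge338$.

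The only earlier proof of Theorem~\ref{known} that we know of is Zhang's, a quantitative version of the argument in \cite{chan}. It assigns to most symbols $x$ a triple of symbols that are never second in a row starting with $x$. It then passes to a subset three times: by the pigeonhole principle, to make the triples equal; by a lemma on set mappings, to avoid rows that start with the same pair; and by an exponential bound for three-color Ramsey numbers. A further construction reduces even $t$ to odd $t$.

We keep Chan and Jedwab's opening count of rows, but change what is recorded about a row. In place of its second symbol, we record its first symbol among those that start more rows than the required minimum. Repeated initial pairs then cause no difficulty. We next run the greedy selection of Erd\H{o}s and Szekeres \cite{es} directly on the array. Each step is charged to one of the surplus rows, so the triples need not be equal. The three reductions and the parity construction are thus replaced by one short argument, and no Ramsey bound is quoted.

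The same setup also gives Zhang's existence results, together with a lower bound of the same order.

\begin{thm}\label{general}
Fix integers $\alpha\ge3$ and $\delta\in\{0,1\}$, and put $r=2\alpha-\delta-2$ and $\rho=r/(r-2)$. For $t=2s+\delta$ and $v=s+\alpha$, let $L$ be least such that a $(v(t+1-v)+L,v,t)$-suitable core exists. Then, for all large $s$,
\[\log_\rho\frac{s}{r-2}<L\le 2r\log_\rho s.\]
\end{thm}

The upper bound is \cite[Theorem 5]{zhang}. Its case $r=3$ contains \cite[Theorem 3]{zhang}, because $6/\ln3<4/\ln2$.

Section~\ref{sec:cores} gives a criterion for suitability, and Section~\ref{sec:cons} uses it to recover Colbourn's lower bound. Theorems~\ref{main} and~\ref{general} are proved in Sections~\ref{sec:main} and~\ref{sec:general}. All proofs start from the definition of a core.

\section{Suitable cores}\label{sec:cores}

Let $C$ be an array of $N$ permutations of $[v]$. Introduce one new symbol for each row. Write it at the front of that row, and write the other new symbols at the end of the row in any order. If the result is an $(N,v+N,t)$-suitable array, then $C$ is an {\it $(N,v,t)$-suitable core} \cite{colbourn}. The number $\SCN(t,N)$ is the largest $v$ for which there is one.

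As observed in \cite{colbourn,chan}, $C$ is such a core if and only if
\begin{equation}\label{eq:core}
\text{each $\sigma\in[v]$ precedes each $S\subseteq[v]\setminus\{\sigma\}$ in at least $t-|S|$ rows of $C$.}
\end{equation}
Indeed, a new symbol precedes everything in its own row, so only the symbols $\sigma\in[v]$ matter. Completing $S$ to a $(t-1)$-set with new symbols disqualifies exactly the $t-1-|S|$ rows that they start. These rows can be chosen at will, and suitability asks that a row in which $\sigma$ precedes $S$ always remain. (For $|S|\ge t$ there is nothing to check.) By \eqref{eq:core}, adding a row to a core or deleting a symbol from it gives another core.

From now on we write
\[q=t+1-v,\qquad r=v-1-q=2v-t-2,\qquad N=vq+L.\]
If a symbol $\sigma$ starts exactly $q+k_\sigma$ rows, we call $k_\sigma$ its {\it surplus}. Thus $\sum_\sigma k_\sigma=L$. For $T\subseteq[v]\setminus\{\sigma\}$, say that a row {\it runs from $T$ to $\sigma$} if it begins with one or more symbols of $T$, followed immediately by $\sigma$. Call $T$ {\it $\sigma$-free} if there is no such row. The empty set is $\sigma$-free, and so is every subset of a $\sigma$-free set.

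The next lemma is a reformulation of the criterion in \cite{colbourn,chan}.

\begin{lem}\label{free}
The array $C$ is an $(N,v,t)$-suitable core if and only if $|T|\le k_\sigma$ for every symbol $\sigma$ and every $\sigma$-free set $T$.
\end{lem}

\begin{proof}
Fix $\sigma$, and let $e(T)$ be the number of rows that run from $T$ to $\sigma$. For $S=[v]\setminus(T\cup\{\sigma\})$, the symbol $\sigma$ precedes $S$ in exactly $q+k_\sigma+e(T)$ rows, and $t-|S|=q+|T|$. So \eqref{eq:core} says that $|T|-e(T)\le k_\sigma$ for every $T$. It is enough to check this for $\sigma$-free sets, because deleting from $T$ the first symbol of each of the $e(T)$ rows leaves a $\sigma$-free set of size at least $|T|-e(T)$.
\end{proof}

\section{A construction of suitable cores}\label{sec:cons}

All the cores we need have the following layout, which is the one underlying the Ramsey constructions in \cite{zhang}.

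\begin{cons}\label{con}
Let $q,r,k\ge1$. Split $[v]$ into $X=[q+1]$ and a set $R$ of size $r$. For every $x\in X$ and every symbol $u\ne x$, take one row starting with $ux$. For every $\sigma\in R$, take $k-1$ more rows starting with $\sigma$.
\end{cons}

Each symbol of $X$ has surplus $0$ and each symbol of $R$ has surplus $k$, so $N=vq+rk$. For $x\in X$, only the empty set is $x$-free. By Lemma~\ref{free}, a completion of these rows to permutations is therefore a core as long as
\begin{equation}\label{eq:need}
\text{for each $\sigma\in R$, every $\sigma$-free set has at most $k$ elements.}
\end{equation}

\begin{lem}[Colbourn \cite{colbourn}]\label{exist}
For $s\ge2$, we have $\SCN(2s+1,(s+1)^2)\ge s+2$ and $\SCN(2s,s(s+1))\ge s+2$.
\end{lem}

\begin{proof}
Use Construction~\ref{con} with $v=s+2$ and $k=1$.

If $t=2s+1$, then $q=s$, $r=1$ and $N=(s+1)^2$. Put the symbol of $R$ third in every row that it does not start.

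If $t=2s$, then $q=s-1$, $r=2$ and $N=s(s+1)$. Write $R=\{a,b\}$. Extend the rows to $xya$ and $yxb$ for $x<y$ in $X$, and to $axb$ and $bxa$ for $x\in X$.

In both cases, given $\sigma\in R$, any two other symbols start, in some order, a row with $\sigma$ third. So \eqref{eq:need} holds however the rows are completed.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{sec:main}

The following lemma contains the whole nonexistence argument.

\begin{lem}\label{bound}
Let $r=2v-t-2\ge3$ and $\rho=r/(r-2)$. If a $(vq+L,v,t)$-suitable core exists, then $v<(r-2)\rho^L$.
\end{lem}

\begin{proof}
By Lemma~\ref{free} with $T=\emptyset$, no surplus is negative. Let $X$ be the set of symbols with surplus $0$, and let $R=[v]\setminus X$. Then $|R|\le L$. It suffices to prove that
\begin{equation}\label{eq:X}
|X|\le1+\rho+\cdots+\rho^{L-1}.
\end{equation}
Indeed, this sum is also at least $|R|$, and twice the sum is $(r-2)(\rho^L-1)$. We may assume that $X\ne\emptyset$.

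For distinct $x,y\in X$, Lemma~\ref{free} shows that $\{x\}$ is not $y$-free, so some row starts with $xy$. Reserve one such row and denote it by $\langle xy\rangle$. Each $x\in X$ then starts exactly
\[q-(|X|-1)=|R|-r\]
unreserved rows. In particular $|R|\ge r$. Define the {\it color} of a row to be its leftmost symbol from $R$. For each $x\in X$ we can now choose a set $B_x\subseteq R$ of $r$ colors, none of which is the color of an unreserved row starting with $x$.

Put $X_1=X$. As long as $X_i\ne\emptyset$, pick any $x_i\in X_i$. For each $y\in X_i\setminus\{x_i\}$, the two rows $\langle x_iy\rangle$ and $\langle yx_i\rangle$ together miss at least $r-2$ of the $r$ colors in $B_{x_i}$. By averaging, we can choose $\sigma_i\in B_{x_i}$ so that
\[X_{i+1}=\{y\in X_i\setminus\{x_i\}:\text{ neither $\langle x_iy\rangle$ nor $\langle yx_i\rangle$ has color $\sigma_i$}\}\]
has at least $(|X_i|-1)/\rho$ elements. The process ends with $X_{m+1}=\emptyset$ for some $m$. Since $|X_i|\le1+\rho|X_{i+1}|$, we get $|X|\le1+\rho+\cdots+\rho^{m-1}$. It remains to show that $m\le L$.

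We claim that $T_\sigma=\{x_i:\sigma_i=\sigma\}$ is $\sigma$-free for each $\sigma\in R$. Suppose that a row runs from $T_\sigma$ to $\sigma$, and let $x_i$ be its first symbol. Since $T_\sigma\subseteq X$, the row has color $\sigma=\sigma_i\in B_{x_i}$, so it is reserved. Its second symbol therefore lies in $X$, and so comes before $\sigma$. Hence the row is $\langle x_ix_j\rangle$ with $\sigma_i=\sigma_j=\sigma$. But $x_j\in X_{i+1}$ if $i<j$, and $x_i\in X_{j+1}$ if $j<i$. Either way the row does not have color $\sigma$, a contradiction.

Lemma~\ref{free} now gives $m=\sum_{\sigma\in R}|T_\sigma|\le\sum_{\sigma\in R}k_\sigma=L$, which proves \eqref{eq:X}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Since rows may be added, Lemma~\ref{exist} gives the lower bound $s+2$ in both parts. Since symbols may be deleted, it remains to exclude a core with $v=s+3$.

In (i) we have $q=s-1$, $r=3$ and $L=l+4$, so Lemma~\ref{bound} would give $s+3<3^{l+4}$. In (ii) we have $q=s-2$, $r=4$ and $L=l+6$, so it would give $s+3<2^{l+7}$. Each inequality contradicts the hypothesis on $s$.
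\end{proof}

\section{Proof of Theorem~\ref{general}}\label{sec:general}

The upper bound uses Zhang's choice of random third entries \cite{zhang}, analyzed by the first moment method of Erd\H{o}s \cite{erdos}. Condition \eqref{eq:need} shortens the verification.

\begin{proof}[Proof of Theorem~\ref{general}]
Here $2v-t-2=2\alpha-\delta-2=r\ge3$, so the lower bound follows from Lemma~\ref{bound}.

For the upper bound, use Construction~\ref{con} with $k=\lfloor2\log_\rho s\rfloor$, and put $m=k-r+2$. Note that $|X|=s+\delta+2-\alpha\le s$. Independently for each pair $\{x,y\}\subseteq X$, choose a uniformly random $2$-subset of $R$. Put one of its elements third in the row starting with $xy$, and the other third in the row starting with $yx$. Fill in all other entries in any way that makes the rows permutations.

A given $\sigma\in R$ is not chosen for a given pair with probability $1/\rho$, and a $\sigma$-free set contains no pair for which $\sigma$ is chosen. Since $m-1>2\log_\rho s-r$, the probability that some $m$-subset of $X$ is $\sigma$-free for some $\sigma\in R$ is at most
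\[r\binom{s}{m}\rho^{-\binom m2}\le\frac{r}{m!}\left(s\rho^{-(m-1)/2}\right)^m\le\frac{r\rho^{rm/2}}{m!}.\]
This tends to $0$ as $s\to\infty$, because $r$ is fixed and $m\to\infty$. So for large $s$ there is an outcome in which, for each $\sigma\in R$, every $\sigma$-free set has at most $m-1$ elements in $X$. Such a set has at most $r-1$ elements in $R$, and hence at most $m+r-2=k$ in all. Thus \eqref{eq:need} holds, and $L\le rk\le2r\log_\rho s$.
\end{proof}

\section{Concluding remark}

Zhang's construction shows that an argument of Ramsey type cannot be avoided altogether. Take $t=2s+1$ and $v=s+3$ in Construction~\ref{con}, so that $|X|=s$ and $|R|=3$. Suppose that the pairs in $X$ are colored by the elements of $R$ with no monochromatic $K_m$. Follow $xy$ and $yx$ by the two symbols of $R$ other than the color of $\{x,y\}$. Then \eqref{eq:need} holds with $k=m+1$, and we obtain a core with $L=3m+3$.

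Consequently, any bound $v=O(c^L)$ for $r=3$ implies the bound $O(c^{3m})$ for the three-color Ramsey number of $K_m$. Lemma~\ref{bound} has $c=3$, which matches the exponential rate given by the method of Erd\H{o}s and Szekeres. Replacing the base $3$ in Theorem~\ref{main}~(i) by a smaller constant would improve that rate, something first achieved in 2024 by Balister et al.\ \cite{balister}. For $r>3$, the averaging step in Lemma~\ref{bound} is the one used for Ramsey numbers in which each edge receives a set of colors; see \cite{xu,conlon} and \cite[Section 5]{zhang}.

\end{document}
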